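\documentclass[11pt]{amsart}
\usepackage{amssymb}
\title[Indecomposability and $1$-bounded entropy]{Indecomposability of von Neumann algebras over subalgebras of small $1$-bounded entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\LF}{\mathcal{L}(\mathbb{F}_n)}
\newcommand{\II}{\mathrm{II}_1}
\DeclareMathOperator{\s}{sp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Range}{Range}
\begin{document}

\begin{abstract}
We prove that if a subalgebra $\mc{N}$ of a tracial von Neumann algebra $\mc{M}$ lies in the closed span of the monomials of bounded degree in subalgebras $\mc{Q}_1,\ldots,\mc{Q}_f$, then the $1$-bounded entropy satisfies $h(\mc{N}:\mc{M})\leq\sum_j h(\mc{Q}_j:\mc{M})$. Consequently the hyperfinite and abelian dimensions of L. Ge and S. Popa are infinite for every $\II$-factor of positive entropy, and in particular for every nonamenable subfactor of a free group factor. We also find the exact exponential rate at which a random walk on a free group becomes orthogonal to such a span when the $\mc{Q}_j$ are amenable.
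\end{abstract}
\maketitle

\section{Introduction}

The hyperfinite dimension $\ell_h(\mc{M})$ and the abelian dimension $\ell_a(\mc{M})$ of a $\II$-factor $\mc{M}$ count how many hyperfinite, respectively abelian, subalgebras are needed in order to write $\mc{M}=\overline{\s}^w\mc{Q}_1\mc{Q}_2\cdots\mc{Q}_f$. They were introduced by L. Ge and S. Popa (\cite{GP}), who conjectured that both are infinite for the free group factors $\LF$. By means of D. Voiculescu's free entropy (\cite{V1}), M. B. \c Stefan proved (\cite{St}) that for $n\geq p+2f+1$ the factor $\LF$ has no asymptotic decomposition
\begin{equation}\label{stefan}
\lim_{\omega\to0}{}^{\|\cdot\|_2}\sum_{\substack{1\leq j_1,\ldots,j_{t+1}\leq f\\ 1\leq t\leq d}}\mc{Q}_{j_1}^\omega\mc{Z}^\omega\mc{Q}_{j_2}^\omega\cdots\mc{Z}^\omega\mc{Q}_{j_{t+1}}^\omega
\end{equation}
in which the $\mc{Q}_j^\omega$ are nonprime subfactors or abelian subalgebras and $\mc{Z}^\omega$ consists of $p$ self-adjoint elements. He obtained a similar result for subfactors of finite index, and deduced the conjecture for $n=\infty$. According to a recent preprint of OpenAI (\cite{OA}), all free group factors are isomorphic, which transfers \c Stefan's theorem from $n=\infty$ to every $n\geq2$. That route depends on having more free generators than there are terms in the decomposition. It does not treat general factors or subfactors of infinite index, and it gives no rate for the generators of $\mb{F}_2$.

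We show that the obstruction to (\ref{stefan}) does not depend on the number of generators. Let $h$ be the $1$-bounded entropy of K. Jung and B. Hayes (\cite{Ju}, \cite{H1}). For subalgebras $\mc{Q}=(\mc{Q}_1,\ldots,\mc{Q}_f)$ of a tracial von Neumann algebra $\mc{M}$ put
$$\mc{W}_d(\mc{Q})=\overline{\s}^{\|\cdot\|_2}\bigcup_{1\leq j_1,\ldots,j_d\leq f}\mc{Q}_{j_1}\mc{Q}_{j_2}\cdots\mc{Q}_{j_d}\subset L^2(\mc{M}),$$
and let $\Pi_{\mc{Q},d}$ be the orthogonal projection onto this space. Our main result (Theorem \ref{main}) implies, for every subalgebra $\mc{N}\subset\mc{M}$ and all $f,d$, that
\begin{equation}\label{sub}
\mc{N}\subset\mc{W}_d(\mc{Q})\quad\Longrightarrow\quad h(\mc{N}:\mc{M})\leq h(\mc{Q}_1:\mc{M})+\ldots+h(\mc{Q}_f:\mc{M}).
\end{equation}
There is no error term depending on $f$ or $d$, and the same holds for asymptotic decompositions. Thus (\ref{stefan}) is impossible, whatever $f,p,d$ are, as soon as $h(\mc{M})>0$. In fact a $\II$-factor of positive entropy contains unitaries almost orthogonal to the monomials in question. It also follows that a subalgebra of $\LF$ which is asymptotically decomposable over amenable subalgebras of $\LF$ is itself amenable (Corollary \ref{subf}). B. Hayes proved that $h$ is subadditive for two subalgebras with diffuse intersection (\cite[Lemma A.12]{H1}); in (\ref{sub}) nothing is assumed about intersections. The analogue of (\ref{sub}) for the first $\ell^2$-Betti number of a boundedly generated group is due to J. Peterson and A. Thom (\cite{PT}).

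For the free group factors themselves we obtain a sharp estimate (Theorem \ref{walk}). Let $\mu$ be a symmetric, finitely supported probability measure on $\mb{F}_n$ with spectral radius $\rho$, and let $\rho<\rho_1<1$. Then there is a constant $C$ such that
$$\sum_g\mu^{*\ell}(g)\,\|\Pi_{\mc{Q},d}\lambda(g)\|_2^2\leq(Cf)^{4d}\rho_1^{\,\ell}$$
for all $f,d,\ell$ and all amenable $\mc{Q}_1,\ldots,\mc{Q}_f\subset\LF$. This fails for $\rho_1<\rho$. It shows that approximating the words of length at most $\ell$ requires $d\log(2f)$ to be at least a constant times $\ell$, which is the correct order of magnitude.

From \cite{St} we take the idea of regarding the unitaries which conjugate the microstates of the $\mc{Q}_j$ as variables of a polynomial map. Instead of estimating the volume of a tube around the range of that map, we count the almost orthogonal vectors which correlate with the range. Section \ref{poly} contains this count, and shows that large sets of microstates produce many almost orthogonal vectors. Section \ref{ind} proves the main theorem and its consequences, and Section \ref{free} deals with random walks. The isomorphism theorem of \cite{OA} is not used.

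We now fix notation and recall what is needed about $h$. Throughout, $(\mc{M},\tau)$ is a von Neumann algebra with separable predual and a faithful normal tracial state, and subalgebras are unital von Neumann subalgebras. We write $\langle x,y\rangle=\tau(y^*x)$. The algebra $\mc{M}_k$ of $k\times k$ matrices has normalized trace $\tau_k$ and unitary group $\mc{U}(k)$. Operations on tuples are entrywise, and $\|x\|_2^2=\frac1n\sum_i\|x_i\|_2^2$ for an $n$-tuple $x$. If $u$ is an $n$-tuple of unitaries and $g\in\mb{F}_n$, then $g(u)$ is the word $g$ evaluated at $u$.

Let $u,v$ be tuples of unitaries of $\mc{M}$, of lengths $n,m$. The set $\Gamma(u:v;r,k,\omega)$ consists of those $U\in\mc{U}(k)^n$ for which some $V\in\mc{U}(k)^m$ satisfies
$$|\tau_k(g(U,V))-\tau(g(u,v))|<\omega\quad\text{for all }g\in\mb{F}_{n+m}\text{ of length at most }r.$$
For fixed $v,r,\omega$ we call $\Gamma_k=\Gamma(u:v;r,k,\omega)$, $k\geq1$, a \emph{sequence of microstate spaces} of $u$. The orbital distance between $U,U'\in\mc{U}(k)^n$ is $\min_{w\in\mc{U}(k)}\|U-wU'w^*\|_2$. Let $K_\epsilon(\Omega)$ be the least number of sets of orbital diameter at most $\epsilon$ whose union is $\Omega$. Then
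$$h_\epsilon(u:\mc{M})=\inf_{v,r,\omega}\limsup_{k\to\infty}\frac1{k^2}\log K_\epsilon(\Gamma(u:v;r,k,\omega)),\qquad h(\mc{N}:\mc{M})=\sup_{u,\epsilon}h_\epsilon(u:\mc{M}),$$
where $u$ runs over the finite tuples of unitaries of $\mc{N}$, and $h(\mc{M})=h(\mc{M}:\mc{M})$. This is the orbital form of the definition (\cite[Appendix A]{H1}), written with unitaries in place of self-adjoint elements. The two versions agree because every element is a linear combination of unitaries, and a matrix which is almost unitary in $\|\cdot\|_2$ is close to a unitary.

If $\mc{M}$ does not embed in an ultrapower of the hyperfinite $\II$-factor, all these entropies equal $-\infty$ and upper bounds for them are trivial. We therefore assume that $\mc{M}$ embeds, in which case they are nonnegative. We use the following facts (see \cite{H1}, \cite{HJK1}, \cite{HJK2}).
\begin{enumerate}
\item[(h1)] $h(\mc{N}:\mc{M})\leq h(\mc{N})$. One has $h(\mc{N})\leq0$ if $\mc{N}$ is amenable (equivalently, hyperfinite), or if $\mc{N}$ is a $\II$-factor which is nonprime, has property $\Gamma$, or has a Cartan subalgebra.
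\item[(h2)] $h(\mc{N})<\infty$ if $\mc{N}$ is a $\II$-factor with property (T).
\item[(h3)] $h(\mc{M})=\infty$ if $\mc{M}=\LF$, $2\leq n\leq\infty$, or if $\mc{M}$ is a free product of two diffuse, finitely generated, embeddable algebras.
\item[(h4)] $h(\mc{N}:\LF)>0$ for every nonamenable $\mc{N}\subset\LF$, $2\leq n\leq\infty$.
\end{enumerate}
The last fact comes from the solution of the Peterson--Thom conjecture (\cite{H2}, \cite{BeC}, \cite{BC2}) and is needed only in Corollary \ref{subf}.

\section{Polynomial maps and orbital covering numbers}\label{poly}

This section is finite dimensional. We first bound the number of almost orthogonal vectors which correlate with the range of a polynomial map in $m$ variables. The bound does not involve the dimension of the target, and its exponential rate in $m$ tends to $0$ as the vectors become orthogonal. The use of entrywise powers together with a trace estimate for the rank follows N. Alon (\cite{Al}).

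A family of vectors is called \emph{$\eta$-orthogonal} if $|\langle\psi_i,\psi_j\rangle|\leq\eta$ whenever $i\neq j$.

\begin{lem}\label{rank}
Let $P:\mb{R}^m\to\mc{H}$ be a polynomial map of degree at most $D$ into a finite dimensional Hilbert space, where $D\geq1$. Let $0<\beta\leq1$ and $\eta>0$ satisfy $\theta:=\sqrt{2\eta}/\beta<1$. Suppose that $\psi_1,\ldots,\psi_K$ is an $\eta$-orthogonal family in the unit ball of $\mc{H}$, and that for each $i$ there is a nonzero $Y_i\in\Range(P)$ with $|\langle Y_i,\psi_i\rangle|\geq\beta\|Y_i\|$. Then
$$K\leq12\,\eta^{-2}\,(1-\theta^{1/D})^{-2m}.$$
\end{lem}

\begin{proof}
Let $J_i=\{j:|\langle Y_i,\psi_j\rangle|>\sqrt{2\eta}\,\|Y_i\|\}$. For suitable scalars $c_j$ of modulus one,
$$2\eta|J_i|^2\leq\Big\|\sum_{j\in J_i}c_j\psi_j\Big\|^2\leq|J_i|+\eta|J_i|^2,$$
so $|J_i|\leq1/\eta$. Join distinct indices $i,j$ by an edge if $j\in J_i$ or $i\in J_j$. This graph has average degree at most $2/\eta$. By Tur\'an's theorem it has an independent set $I$ with $|I|\geq K/(1+2/\eta)\geq\eta K/3$.

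For an integer $r\geq1$ consider the matrix
$$G_{ij}=\left(\frac{\langle Y_i,\psi_j\rangle}{\langle Y_i,\psi_i\rangle}\right)^r,\qquad i,j\in I.$$
Its diagonal entries are $1$ and its other entries have modulus at most $\theta^r$. The functions $\xi\mapsto\langle P(\xi),\psi_j\rangle^r$ are polynomials of degree at most $rD$, so the rank of $G$ is at most $B=\binom{m+rD}{m}$. Since $|\operatorname{Tr}G|^2\leq\operatorname{rank}(G)\operatorname{Tr}(G^*G)$,
\begin{equation}\label{trace}
|I|^2\leq B\,(|I|+|I|^2\theta^{2r}).
\end{equation}
Put $t=\theta^{1/D}$. The binomial theorem gives $Bt^{rD}(1-t)^m\leq1$, that is, $B\leq\theta^{-r}(1-t)^{-m}$. Take for $r$ the least positive integer with $\theta^r\leq\frac12(1-t)^m$. Then $B\theta^{2r}\leq\frac12$ and, by minimality, $B\leq2\theta^{-1}(1-t)^{-2m}$. Now (\ref{trace}) yields $|I|\leq2B$. Hence $K\leq12\eta^{-1}\theta^{-1}(1-t)^{-2m}$, and $\theta\geq\eta$.
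\end{proof}

Next we cut a tuple of unitary matrices into almost invariant blocks which can not be cut further. The argument combines two familiar devices: the pigeonholing over scales used in regularity lemmas and expander decompositions of graphs, and A. Connes' integration over spectral projections (\cite{Co}). A \emph{partition} is a set of nonzero projections of $\mc{M}_k$ with sum $1$.

\begin{lem}\label{cut}
For every $\zeta\in(0,1)$ there is $\kappa_*>0$ with the following property. For all $k,n$ and $U\in\mc{U}(k)^n$ there are $\kappa\in[\kappa_*,\zeta]$ and a partition $\pi$ such that
\begin{equation}\label{inv}
\Big\|U-\sum_{p\in\pi}pUp\Big\|_2\leq\kappa^2
\end{equation}
and, whenever $p\in\pi$ and $0\leq b\leq p$,
\begin{equation}\label{irr}
2\tau_k(p)\Big\|b-\frac{\tau_k(b)}{\tau_k(p)}\,p\Big\|_2^2\leq\zeta+\kappa^{-1}\|[b,pUp]\|_2.
\end{equation}
\end{lem}

\begin{proof}
For a partition $\pi$ and $\kappa>0$ let
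$$J_\kappa(\pi)=\kappa^{-1}\Big\|U-\sum_{p\in\pi}pUp\Big\|_2^2+\sum_{p\in\pi}\tau_k(p)^2.$$
The minimum $J(\kappa)$ over all partitions exists by compactness, and the trivial partition shows that $J(\kappa)\in[0,1]$. Set $\kappa_0=\zeta$, $\kappa_{s+1}=\kappa_s^4$ and $\kappa_*=\kappa_{\lceil1/\zeta\rceil}$. For some $s<\lceil1/\zeta\rceil$ the number $\kappa=\kappa_s$ satisfies $J(\kappa^4)\leq J(\kappa)+\zeta$. Let $\pi$ minimize $J_{\kappa^4}$. Then (\ref{inv}) holds, and
$$J_\kappa(\pi)\leq J_{\kappa^4}(\pi)\leq J(\kappa)+\zeta.$$
Fix $p\in\pi$, write $A=pUp$, and let $q\leq p$ be a projection. Splitting $p$ into $q$ and $p-q$ changes $J_\kappa(\pi)$ by $\kappa^{-1}\|[q,A]\|_2^2-2\tau_k(q)\tau_k(p-q)$. Therefore
\begin{equation}\label{cheeger}
2\tau_k(q)\tau_k(p-q)\leq\zeta+\kappa^{-1}\|[q,A]\|_2^2.
\end{equation}
Choose an orthonormal basis of $p\mb{C}^k$ in which $b$ is diagonal, with entries $b_x\in[0,1]$, and let $q_t$ be the spectral projection of $b$ for $(t,1]$. We have
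$$\int_0^12\tau_k(q_t)\tau_k(p-q_t)\,dt=\frac1{k^2}\sum_{x,y}|b_x-b_y|\geq\frac1{k^2}\sum_{x,y}|b_x-b_y|^2,$$
and the last expression is the left side of (\ref{irr}). By the Cauchy--Schwarz inequality,
$$\int_0^1\|[q_t,A]\|_2^2\,dt=\frac1{nk}\sum_{i,x,y}|(A_i)_{xy}|^2|b_x-b_y|\leq\|A\|_2\|[b,A]\|_2\leq\|[b,A]\|_2.$$
Integrating (\ref{cheeger}) with $q=q_t$ gives (\ref{irr}).
\end{proof}

Let $\nu$ be a finitely supported probability measure on $\mb{F}_n$. Denote by $\mc{H}_\nu$ the space of families $Y=(Y_g)_{g\in\operatorname{supp}\nu}$ in $\mc{M}_k$, with inner product $\sum_g\nu(g)\langle Y_g,Y'_g\rangle$. Each $U\in\mc{U}(k)^n$ defines a unit vector
$$\Phi(U)=(g(U))_g\in\mc{H}_\nu.$$
For a symmetric, finitely supported probability measure $\mu$ and $U,V\in\mc{U}(k)^n$, the formula
$$T_{U,V}(x)=\sum_g\mu(g)\,g(U)\,x\,g(V)^*$$
defines a self-adjoint contraction on $(\mc{M}_k,\|\cdot\|_2)$. If $\nu=\mu^{*\ell}$ and $p,q\in\mc{M}_k$ are projections, then
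\begin{equation}\label{kernel}
\langle p\Phi(U),q\Phi(V)\rangle=\tau_k\big(p\,T_{U,V}^\ell(1)\,q\big).
\end{equation}
Let $\mu_n$ be the measure giving mass $\frac12$ to the identity and $\frac1{4n}$ to each generator of $\mb{F}_n$ and to each inverse of a generator. For $\mu=\mu_n$ we have
\begin{equation}\label{dirichlet}
0\leq T_{U,V}\leq1,\qquad\|Ux-xV\|_2^2=4\langle(1-T_{U,V})x,x\rangle.
\end{equation}
A \emph{$(\delta,\eta)$-piece} of a set $\Omega\subset\mc{U}(k)^n$ is a pair $(U,p)$, where $U\in\Omega$ and $p$ is a projection with $\tau_k(p)\geq\delta$ and $\|[p,U]\|_2\leq\eta$. A family of pieces is called $\eta$-orthogonal if the family of vectors $p\Phi(U)$ is.

\begin{prop}\label{cover}
Let $0<\epsilon<1$ and $0<\eta<\delta<1$. There is $\ell_0$ such that the following holds for all $k,n$ and $\nu=\mu_n^{*\ell}$, $\ell\geq\ell_0$. If $\Omega\subset\mc{U}(k)^n$, $L\geq1$, and every $\eta$-orthogonal family of $(\delta,\eta)$-pieces of $\Omega$ has at most $L$ members, then
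$$K_\epsilon(\Omega)\leq2^k\,(9/\epsilon)^{2n\delta k^2}\,L^{1/\delta}.$$
\end{prop}

\begin{proof}
Choose $\zeta\in(0,\eta)$ so small that $\epsilon_1:=7\eta^{-2}\sqrt{\zeta/\delta}$ satisfies $2\zeta^2+2\epsilon_1/\delta\leq\epsilon/2$. Let $\kappa_*$ be given by Lemma \ref{cut} and take $\ell_0\geq2\kappa_*^{-4}$. For each $U\in\Omega$ fix $\kappa_U$ and $\pi_U$ as in that lemma. Call $(U,p)$, with $p\in\pi_U$, a \emph{large block} if $\tau_k(p)\geq\delta$ and a \emph{small block} otherwise. By (\ref{inv}),
\begin{equation}\label{off}
\|[p,U]\|_2^2=\|pU(1-p)\|_2^2+\|(1-p)Up\|_2^2\leq\kappa_U^4,
\end{equation}
so large blocks are $(\delta,\eta)$-pieces.

We claim that if $(U,p)$ and $(V,q)$ are large blocks of the same rank with $|\langle p\Phi(U),q\Phi(V)\rangle|>\eta$, then there is a unitary $w$ such that
\begin{equation}\label{schur}
wqw^*=p,\qquad\|pUp-w\,qVq\,w^*\|_2\leq\epsilon_1.
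\end{equation}
By symmetry we may suppose $\kappa:=\kappa_U\geq\kappa_V$. Write $T=T_{U,V}$ and $a=T^\ell(1)$. As an average of unitaries, $a$ has operator norm at most $1$. By (\ref{dirichlet}),
$$\|U^*a-aV^*\|_2^2=\|Ua-aV\|_2^2=4\langle(1-T)T^{2\ell}1,1\rangle\leq2/\ell\leq\kappa^4.$$
Put $A=pUp$, $B=qVq$ and $X=paq$. Then
$$AX-XB=p(Ua-aV)q-pU(1-p)aq+pa(1-q)Vq,$$
so $\|AX-XB\|_2\leq3\kappa^2$ by (\ref{off}). In the same way $\|A^*X-XB^*\|_2\leq3\kappa^2$. Hence $b=XX^*$ satisfies $0\leq b\leq p$ and $\|[b,A]\|_2\leq6\kappa^2$. With $t=\tau_k(b)/\tau_k(p)$, inequality (\ref{irr}) gives
$$\|b-tp\|_2^2\leq\frac{\zeta+6\kappa}{2\delta}\leq\frac{4\zeta}{\delta}.$$
Moreover $t\geq\|X\|_2^2\geq|\tau_k(X)|^2>\eta^2$ by (\ref{kernel}). Since $p$ and $q$ have the same rank, we can write $X=b^{1/2}w$ with $w$ unitary and $wqw^*=p$. Then
$$\|X-t^{1/2}pw\|_2=\|b^{1/2}-t^{1/2}p\|_2\leq t^{-1/2}\|b-tp\|_2\leq2\eta^{-1}\sqrt{\zeta/\delta}.$$
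As $Apw-pwB=Aw-wB$, we conclude that
$$\|Aw-wB\|_2\leq\eta^{-1}\big(3\kappa^2+4\eta^{-1}\sqrt{\zeta/\delta}\big)\leq\epsilon_1,$$
which proves the claim.

For each $s\geq\delta k$ choose a maximal $\eta$-orthogonal family $\mc{F}_s$ of large blocks of rank $s$. It has at most $L$ members. Every large block $(U,p)$ of rank $s$ satisfies (\ref{schur}) for some $(V,q)\in\mc{F}_s$: either it belongs to $\mc{F}_s$, or the claim applies by maximality.

For each $U\in\Omega$, order $\pi_U$ and choose an orthonormal basis in the range of each of its projections. We attach to $U$ a label with three entries.
\begin{enumerate}
\item The list $s_1,s_2,\ldots$ of the ranks of its blocks. There are at most $2^k$ such lists.
\item For each large block, a member of the corresponding $\mc{F}_s$ for which (\ref{schur}) holds. Given the ranks, there are at most $L^{1/\delta}$ possibilities.
\item An approximation to the small blocks. In the chosen bases, the direct sum of the tuples $pUp$ over the small blocks lies in the $\|\cdot\|_2$-unit ball of a space of real dimension $2n\sum_{s_i<\delta k}s_i^2\leq2n\delta k^2$. We record a nearest point of a fixed $\epsilon/4$-net of this ball having at most $(9/\epsilon)^{2n\delta k^2}$ points.
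\end{enumerate}
Suppose that $U$ and $U'$ have the same label. Identify their large blocks through the common members of the families $\mc{F}_s$, and their small blocks through the chosen bases. The direct sum of these identifications is a unitary $w$ with
$$\|U-wU'w^*\|_2\leq2\zeta^2+2\epsilon_1/\delta+\epsilon/2\leq\epsilon.$$
Thus $K_\epsilon(\Omega)$ is at most the number of labels.
\end{proof}

\section{Indecomposability over subalgebras of small entropy}\label{ind}

We prove here that an algebra can not be decomposed, even asymptotically, over subalgebras whose total entropy is smaller than its own. The following definition extends those of \cite{St}.

\begin{defn}\label{asym}
Let $\mc{N}\subset\mc{M}$ and $0\leq H<\infty$. We say that $\mc{N}$ has an \emph{asymptotic decomposition of entropy at most $H$} in $\mc{M}$ if there are integers $f,d\geq1$ with the following property. For every finite set $F\subset\mc{N}$ and every $\omega>0$ there are subalgebras $\mc{Q}_1,\ldots,\mc{Q}_f\subset\mc{M}$ such that
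\begin{equation}\label{budget}
h(\mc{Q}_1:\mc{M})+\ldots+h(\mc{Q}_f:\mc{M})\leq H
\end{equation}
and $\dist_{\|\cdot\|_2}(x,\mc{W}_d(\mc{Q}))<\omega$ for all $x\in F$.
\end{defn}

The notation (\ref{stefan}) means that each finite set can be approximated within each $\omega$ by sums of the indicated monomials. Every element of $\mc{Z}^\omega$ generates an abelian subalgebra. By (h1), a decomposition (\ref{stefan}) is therefore an asymptotic decomposition of entropy $0$, with $f+p$ and $2d+1$ in place of $f$ and $d$.

For an $n$-tuple $u$ of unitaries of $\mc{M}$ and a finitely supported probability measure $\nu$ on $\mb{F}_n$, set
$$\Theta(u,\nu;\mc{Q},d)=\sum_g\nu(g)\,\|\Pi_{\mc{Q},d}\,g(u)\|_2^2=1-\sum_g\nu(g)\dist_{\|\cdot\|_2}\big(g(u),\mc{W}_d(\mc{Q})\big)^2.$$
The tuple $u$ has \emph{spectral gap} with constant $C>0$ if $\|x-\tau(x)1\|_2\leq C\|[x,u]\|_2$ for all $x\in\mc{M}$. By a theorem of A. Connes (\cite[Theorem 2.1]{Co}), a $\II$-factor without property $\Gamma$ contains such a tuple.

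\begin{prop}\label{param}
Let $\mc{Q}_1,\ldots,\mc{Q}_f$ satisfy (\ref{budget}) with $H<\infty$, let $\Theta=\Theta(u,\nu;\mc{Q},d)$, and let $\gamma>0$ and $0<\sigma\leq1$. There is a sequence $\Gamma_k$ of microstate spaces of $u$ such that, for large $k$, $\Gamma_k$ is a union of at most $e^{(H+\gamma)k^2}$ sets $\Omega$ with the following property. There is a polynomial map $P:\mb{R}^{2fk^2}\to\mc{H}_\nu$ of degree at most $2d$ such that for every $U\in\Omega$ some $Y\in\Range(P)$ satisfies
\begin{equation}\label{near}
\|\Phi(U)-Y\|^2<1-\Theta+\sigma.
\end{equation}
If $u$ has spectral gap with constant $C$, one can require in addition that
\begin{equation}\label{even}
|\langle Y,p\Phi(U)\rangle-\Theta\,\tau_k(p)|\leq\sigma+2C\|[p,U]\|_2
\end{equation}
for all projections $p\in\mc{M}_k$.
\end{prop}

\begin{proof}
Approximate each $\Pi_{\mc{Q},d}\,g(u)$ by a finite linear combination $y_g$ of products of $d$ unitaries from $\mc{Q}_1\cup\ldots\cup\mc{Q}_f$, so closely that
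\begin{equation}\label{m1}
\sum_g\nu(g)\|g(u)-y_g\|_2^2<1-\Theta+\sigma/2.
\end{equation}
If $u$ has spectral gap, we ask for more. The operator $x\mapsto[x,u]$ from $L^2(\mc{M})\ominus\mb{C}1$ to $L^2(\mc{M})^n$ is bounded below by $1/C$. Its adjoint $z\mapsto\frac1n\sum_i[z_i,u_i^*]$ therefore maps the closed ball of radius $C$ onto a set containing the unit ball. The vector $\sum_g\nu(g)(\Pi_{\mc{Q},d}\,g(u))g(u)^*$ has norm at most $1$ and trace $\Theta$. It thus equals $\Theta1+\frac1n\sum_i[z_i,u_i^*]$ for some $z\in L^2(\mc{M})^n$ with $\|z\|_2\leq C$. By density we may choose the $y_g$ and a tuple $z\in\mc{M}^n$ so that, besides (\ref{m1}),
\begin{equation}\label{m2}
\Big\|\sum_g\nu(g)y_g\,g(u)^*-\Theta1-\frac1n\sum_i[z_i,u_i^*]\Big\|_2<\frac\sigma2,\qquad\|z\|_2<2C.
\end{equation}

Write $y_g=\phi_g(a^{(1)},\ldots,a^{(f)})$, where $a^{(j)}$ is a nonempty finite tuple of unitaries of $\mc{Q}_j$ and $\phi_g$ is a noncommutative polynomial of degree at most $d$. On unitary matrices the map $\phi=(\phi_g)_g$, with values in $\mc{H}_\nu$, is $\|\cdot\|_2$-Lipschitz uniformly in $k$. Choose $\epsilon'>0$ so that moving each of its $f$ arguments by at most $\epsilon'$ changes its value by at most $\sigma/10$. For each $j$ there is a sequence $\Gamma_k^{(j)}=\Gamma(a^{(j)}:v^{(j)};r_j,k,\omega_j)$ with
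$$K_{\epsilon'}(\Gamma_k^{(j)})\leq\exp\big((h(\mc{Q}_j:\mc{M})+\gamma/f)k^2\big)\quad\text{for large }k.$$
Pick one point in each set of a minimal cover of $\Gamma_k^{(j)}$, and call the resulting finite set $\Sigma_j$. Each of the at most $e^{(H+\gamma)k^2}$ elements $B\in\Sigma_1\times\ldots\times\Sigma_f$ gives a polynomial map of degree at most $2d$ on $\mc{M}_k^f\cong\mb{R}^{2fk^2}$, namely
$$P_B(w_1,\ldots,w_f)=\phi(w_1B^{(1)}w_1^*,\ldots,w_fB^{(f)}w_f^*).$$

Let $v$ consist of all the $a^{(j)}$ and $v^{(j)}$ and, in the case of spectral gap, of finitely many further unitaries whose span contains the $z_i$. The inequalities (\ref{m1}) and (\ref{m2}) are strict and involve finitely many moments of $(u,v)$. So for $r$ large and $\omega$ small, every $U\in\Gamma_k:=\Gamma(u:v;r,k,\omega)$ comes with tuples $A^{(j)}\in\Gamma_k^{(j)}$ and $Z\in\mc{M}_k^n$ for which these inequalities hold with $U,\phi_g(A),Z$ in place of $u,y_g,z$. By the choice of $\epsilon'$ there are $B$ and $Y\in\Range(P_B)$ with $\|Y-\phi(A)\|\leq\sigma/10$. The sets $\Omega$ are obtained by sorting the tuples $U$ according to $B$.

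Inequality (\ref{near}) follows from (\ref{m1}). For (\ref{even}), observe that
$$\langle\phi(A),p\Phi(U)\rangle=\tau_k\Big(\sum_g\nu(g)\phi_g(A)g(U)^*p\Big),\qquad\tau_k([Z_i,U_i^*]p)=\tau_k(Z_i[U_i^*,p]),$$
and apply (\ref{m2}) and the Cauchy--Schwarz inequality.
\end{proof}

In the next theorem neither $u$ nor $\alpha$ depends on $f$ and $d$.

\begin{thm}\label{main}
Let $\mc{N}\subset\mc{M}$ and $0\leq H<h(\mc{N}:\mc{M})$. There are an integer $n$, an $n$-tuple $u$ of unitaries of $\mc{N}$ and a number $\alpha<1$ such that, for all $f,d\geq1$,
$$\limsup_{\ell\to\infty}\ \sup_{\mc{Q}}\ \sum_g\mu_n^{*\ell}(g)\,\|\Pi_{\mc{Q},d}\,g(u)\|_2^2\leq\alpha,$$
where the supremum is over all $\mc{Q}_1,\ldots,\mc{Q}_f\subset\mc{M}$ satisfying (\ref{budget}). If $\mc{N}=\mc{M}$ is a $\II$-factor, one can take $\alpha=0$.
\end{thm}

\begin{proof}
Choose $u$, $\epsilon\in(0,1)$ and $\gamma>0$ such that
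\begin{equation}\label{big}
h_\epsilon(u:\mc{M})>H+3\gamma.
\end{equation}
If $\mc{N}=\mc{M}$ is a $\II$-factor, which we call the factor case, then it does not have property $\Gamma$, by (h1). Adjoining finitely many unitaries to $u$, we may then assume that $u$ has spectral gap with some constant $C$. This preserves (\ref{big}) after decreasing $\epsilon$. Indeed, if an $n'$-tuple $u'$ extends the $n$-tuple $u$, then forgetting the new coordinates shows that $h_{\epsilon\sqrt{n/n'}}(u':\mc{M})\geq h_\epsilon(u:\mc{M})$.

Choose $\delta\in(0,1)$ with $2n\delta\log(9/\epsilon)\leq\gamma$. In the general case put $\sigma=\delta^2/8$ and $\alpha=1-\sigma$. In the factor case let $\alpha\in(0,1)$ be arbitrary and put $\sigma=\alpha\delta/4$. In both cases let $\beta=\alpha\delta/6$.

Now fix $f$ and $d$. Choose $\eta\in(0,\beta^2/2)$ so small that $\theta=\sqrt{2\eta}/\beta$ satisfies
\begin{equation}\label{eta}
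-4f\log\big(1-\theta^{1/(2d)}\big)\leq\gamma\delta
\end{equation}
and, in the factor case, so that $2C\eta\leq\sigma$. Let $\ell_0$ be given by Proposition \ref{cover} for $\epsilon,\eta,\delta$. It suffices to show that $\Theta=\Theta(u,\mu_n^{*\ell};\mc{Q},d)<\alpha$ whenever $\ell\geq\ell_0$ and $\mc{Q}$ satisfies (\ref{budget}).

Suppose that $\Theta\geq\alpha$ and apply Proposition \ref{param}. Let $\Omega\subset\Gamma_k$ be one of the resulting sets, with polynomial map $P$. Let $(U,p)$ be a $(\delta,\eta)$-piece of $\Omega$ and let $Y\in\Range(P)$ be associated with $U$. In the general case (\ref{near}) gives $\|\Phi(U)-Y\|\leq\delta/2$, so
$$|\langle Y,p\Phi(U)\rangle|\geq\tau_k(p)-\delta/2\geq\alpha\delta/2.$$
In the factor case (\ref{even}) gives $|\langle Y,p\Phi(U)\rangle|\geq\alpha\delta-2\sigma=\alpha\delta/2$. Also $\|Y\|\leq3$ by (\ref{near}). In both cases, then, $Y\neq0$ and $|\langle Y,p\Phi(U)\rangle|\geq\beta\|Y\|$.

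By Lemma \ref{rank} with $m=2fk^2$ and $D=2d$, and by (\ref{eta}), an $\eta$-orthogonal family of $(\delta,\eta)$-pieces of $\Omega$ has at most $12\eta^{-2}e^{\gamma\delta k^2}$ members. Applying Proposition \ref{cover} and summing over $\Omega$, we get for large $k$
$$K_\epsilon(\Gamma_k)\leq e^{(H+\gamma)k^2}\cdot2^k\,e^{\gamma k^2}\cdot(12\eta^{-2})^{1/\delta}e^{\gamma k^2}.$$
Hence $h_\epsilon(u:\mc{M})\leq H+3\gamma$, contrary to (\ref{big}).
\end{proof}

\begin{rem}
One can not always take $\alpha=0$. If $\mc{M}z$ is a hyperfinite direct summand of $\mc{M}$ and $\mc{Q}_1=\mc{M}z\oplus\mb{C}(1-z)$, then $\|\Pi_{\mc{Q},d}\,v\|_2^2\geq\tau(z)$ for every unitary $v$.
\end{rem}

\begin{cor}\label{ineq}
If $\mc{N}$ has an asymptotic decomposition of entropy at most $H$ in $\mc{M}$, then $h(\mc{N}:\mc{M})\leq H$. In particular, (\ref{sub}) holds.
\end{cor}

\begin{proof}
For the integers $f,d$ of Definition \ref{asym}, the supremum in Theorem \ref{main} equals $1$ for every $u$ and $\ell$, because $\mu_n^{*\ell}$ has finite support.
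\end{proof}

If the closure is taken in the operator norm, no bound on the degree or on the number of subalgebras is needed.

\begin{cor}\label{norm}
If a diffuse subalgebra $\mc{N}\subset\mc{M}$ is contained in the $C^*$-algebra generated by a sequence of subalgebras $\mc{Q}_j\subset\mc{M}$, then $h(\mc{N}:\mc{M})\leq\sum_{j\geq1}h(\mc{Q}_j:\mc{M})$.
\end{cor}

\begin{proof}
Suppose that the sum $H$ is smaller than $h(\mc{N}:\mc{M})$. Take $\alpha$ from Theorem \ref{main} and $\omega>0$ with $\omega^2<1-\alpha$. Let $\mc{V}_d$ be the linear span of the products of $d$ elements of $\mc{Q}_1\cup\ldots\cup\mc{Q}_d$. Let $S_d$ be the set of contractions of $\mc{N}$ whose distance to $\mc{V}_d$ in operator norm is less than $\omega$. The sets $S_d$ cover the unit ball of $\mc{N}$, which is complete for $\|\cdot\|_2$. By Baire's theorem there are $d$, $r>0$ and a contraction $x_0\in\mc{N}$ such that the $\|\cdot\|_2$-closure of $S_d$ contains every contraction $x\in\mc{N}$ with $\|x-x_0\|_2\leq3r$.

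Choose projections $p_1,\ldots,p_t\in\mc{N}$ with sum $1$ and $\|p_i\|_2\leq r$. For a unitary $v\in\mc{N}$, the elements
$$x_\pm=(1-p_i)x_0(1-v^*p_iv)\pm p_iv$$
are contractions within $3r$ of $x_0$. So $p_iv=\frac12p_i(x_+-x_-)$ is a $\|\cdot\|_2$-limit of elements $p_iy_i+p_iz_i$ with $y_i\in\mc{V}_d$ and $\|z_i\|\leq\omega$. Since $\|\sum_ip_iz_i\|_2\leq\omega$, every unitary of $\mc{N}$ is within $\omega$ of $\mc{W}_{d+1}(\mc{Q}_1,\ldots,\mc{Q}_d,\{p_1,\ldots,p_t\}'')$. Theorem \ref{main} then gives $1-\omega^2\leq\alpha$, a contradiction.
\end{proof}

\subsection{Hyperfinite and abelian dimensions}

\begin{cor}\label{dim}
Let $\mc{M}$ be a $\II$-factor with $h(\mc{M})>0$. For no $f,p,d$ does $\mc{M}$ have a decomposition (\ref{stefan}) in which each $\mc{Q}_j^\omega$ is of one of the kinds listed in {\rm(h1)}. In particular,
$$\ell_h(\mc{M})=\ell_a(\mc{M})=\infty.$$
If $h(\mc{M})=\infty$, as in {\rm(h3)}, then $\mc{W}_d(\mc{Q})\neq L^2(\mc{M})$ whenever each $\mc{Q}_j$ is of one of these kinds or is a $\II$-factor with property {\rm(T)}.
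\end{cor}

\begin{proof}
Combine Corollary \ref{ineq} with (h1) and (h2), noting that the weak closure of a linear subspace of $\mc{M}$ is contained in its $\|\cdot\|_2$-closure.
\end{proof}

\begin{cor}\label{subf}
Let $2\leq n\leq\infty$. A subalgebra $\mc{N}\subset\LF$ has an asymptotic decomposition in $\LF$ with all the $\mc{Q}_j$ amenable if and only if $\mc{N}$ is amenable. Every $\II$-subfactor $\mc{N}\subset\LF$, of any index, is either hyperfinite or satisfies $\ell_h(\mc{N})=\ell_a(\mc{N})=\infty$.
\end{cor}

\begin{proof}
Such a decomposition gives $h(\mc{N}:\LF)=0$ by Corollary \ref{ineq}, so $\mc{N}$ is amenable by (h4). For the converse take $\mc{Q}_1=\mc{N}$. The second assertion is a special case of the first.
\end{proof}

Read in the other direction, (\ref{sub}) is a vanishing theorem.

\begin{cor}
If a countable group is a product $G=G_1G_2\cdots G_f$ of amenable subgroups, then $h(\mc{L}(G))\leq0$. More generally, $h(L^\infty(X)\rtimes G)\leq0$ for every measure preserving action of $G$ on a standard probability space $X$.
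\end{cor}

\begin{proof}
The algebras $\mc{Q}_j=L^\infty(X)\rtimes G_j$ are amenable, and $\mc{W}_f(\mc{Q})$ contains the crossed product.
\end{proof}

\section{Indecomposability along random walks on free groups}\label{free}

For $\LF$ the rate of convergence in Theorem \ref{main} can be determined. Let $2\leq n\leq\infty$ and let $\lambda$ be the left regular representation of $\mb{F}_n$. Fix a symmetric, finitely supported probability measure $\mu$ on $\mb{F}_n$ with spectral radius $\rho=\|\sum_g\mu(g)\lambda(g)\|<1$. Choose a finite $n_0\leq n$ such that $\mu$ is supported on $\mb{F}_{n_0}$, and let $u$ be the tuple of the first $n_0$ canonical unitary generators. The operators $T_{U,V}$ are now formed with this $\mu$.

We need three facts about independent Haar distributed $U,V\in\mc{U}(k)^{n_0}$ as $k\to\infty$.
\begin{enumerate}
\item[(r1)] For every sequence $\Gamma_k$ of microstate spaces of $u$ in $\LF$, the probability that $U\in\Gamma_k$ tends to $1$. This follows from the asymptotic freeness in probability of independent Haar unitaries (\cite{V2}), since every unitary of $\LF$ is a $\|\cdot\|_2$-limit of unitaries $e^{ix}$ with $x=x^*$ in the group algebra.
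\item[(r2)] Both $\|T_{U,U}|_{\mc{M}_k\ominus\mb{C}1}\|$ and $\|T_{U,V}\|$ tend to $\rho$ in probability. The first limit is the strong asymptotic freeness of the $U_i\otimes\overline{U_i}$ on the complement of their fixed vector (\cite{BC1}; see also \cite[Theorem 1.1]{MS}). For the second, condition on $V$. Strong convergence with matrix coefficients (\cite{BC2}, \cite[Theorem 1.4]{MS}) says that $\|\sum_g\mu(g)g(U)\otimes\overline{g(V)}\|$ is asymptotic to $\|\sum_g\mu(g)\lambda(g)\otimes\overline{g(V)}\|$, which equals $\rho$ by Fell's absorption principle.
\item[(r3)] If a real function $F(U,V)$ is $\Lambda$-Lipschitz for the $\ell^2$-sum of the unnormalized Hilbert--Schmidt metrics, then for $t>0$ the probability that $F\geq\mb{E}F+t$ is at most $\exp(-(k-2)t^2/(24\Lambda^2))$ (\cite[Theorem 5.17]{Me}).
\end{enumerate}

G. Pisier constructed families of pairwise separated quantum expanders whose size is exponential in $k^2$ (\cite{Pi}). The next lemma is a version of his result with separation arbitrarily close to the spectral radius.

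\begin{lem}\label{sep}
Let $\rho<\rho_1<1$. There is $c\in(0,1]$, depending only on $\mu$ and $\rho_1$, with the following property. For every sequence $\Gamma_k$ of microstate spaces of $u$ and all large $k$, there is a subset of $\Gamma_k$ with at least $e^{ck^2}$ elements such that $\|T_{U,V}\|\leq\rho_1$ for any two distinct elements $U,V$ of it.
\end{lem}

\begin{proof}
Put $b=\rho_1^2$, choose $a\in(\rho^2,b)$, and fix $j\geq1$ with $(b-a)b^j\geq2a^j$. Write $S_{U,V}=T_{U,V}^2$ and set
$$\mc{G}_k=\{U:\|S_{U,U}|_{\mc{M}_k\ominus\mb{C}1}\|\leq a\},\qquad F(U,V)=\max_{w\in\mc{U}(k)}\langle S_{U,V}^jw,w\rangle.$$
We first show that
\begin{equation}\label{detect}
U,V\in\mc{G}_k,\quad\|T_{U,V}\|>\rho_1\quad\Longrightarrow\quad F(U,V)\geq2a^j.
\end{equation}
Let $x$ be an eigenvector of $S_{U,V}$ with eigenvalue greater than $b$ and $\|x\|_2=1$. Write $x=w|x|$ with $w$ unitary. For unitaries $A,B$, the Cauchy--Schwarz inequality applied to $|x|^{1/2}w^*Aw|x|^{1/2}$ and $|x|^{1/2}B^*|x|^{1/2}$ gives
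$$2|\tau_k(AxB^*x^*)|\leq\tau_k(A|x^*|A^*|x^*|)+\tau_k(B|x|B^*|x|).$$
Take $A=g(U)$, $B=g(V)$ and average with respect to $\mu^{*2}$. As $U,V\in\mc{G}_k$,
$$b<\langle S_{U,V}x,x\rangle\leq\tfrac12\langle S_{U,U}|x^*|,|x^*|\rangle+\tfrac12\langle S_{V,V}|x|,|x|\rangle\leq a+\tau_k(|x|)^2.$$
Thus $|\langle x,w\rangle|^2=\tau_k(|x|)^2\geq b-a$. Since $S_{U,V}$ is positive, $\langle S_{U,V}^jw,w\rangle\geq(b-a)b^j$, and (\ref{detect}) follows.

We have $F\leq\|T_{U,V}\|^{2j}\leq1$, so $\mb{E}F\leq a^j$ for large $k$, by (r2). Each function $\tau_k(g(U)wg(V)^*w^*)$ is $\|\cdot\|_2$-Lipschitz in $(U,V)$ with a constant independent of $k$ and of the unitary $w$. Hence (r3) applies to $F$ with $\Lambda=O(k^{-1/2})$. It gives $c\in(0,1]$, depending only on $\mu$ and $\rho_1$, such that the event $F\geq2a^j$ has probability at most $e^{-3ck^2}$ for large $k$.

Sample $2\lceil e^{ck^2}\rceil$ independent Haar tuples. With probability tending to $1$, no pair of them has $F\geq2a^j$. By (r1), (r2) and Markov's inequality, with probability tending to $1$ at least half of them lie in $\Gamma_k\cap\mc{G}_k$. By (\ref{detect}), these form the required set.
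\end{proof}

\begin{thm}\label{walk}
Let $\rho<\rho_1<1$. There is $C=C(\mu,\rho_1)$ such that, for all $f,d,\ell\geq1$ and all amenable subalgebras $\mc{Q}_1,\ldots,\mc{Q}_f\subset\LF$,
$$\sum_g\mu^{*\ell}(g)\,\|\Pi_{\mc{Q},d}\lambda(g)\|_2^2\leq(Cf)^{4d}\rho_1^{\,\ell}.$$
\end{thm}

\begin{proof}
Take $c$ from Lemma \ref{sep} and $C=32/c$. The left side is $\Theta=\Theta(u,\mu^{*\ell};\mc{Q},d)$. Put $\eta=\rho_1^{\,\ell}$; we may assume $\Theta>4\eta$. Apply Proposition \ref{param} with $H=0$, $\gamma=c/2$ and $\sigma=\Theta/2$. For large $k$, one of the sets $\Omega$ contains at least $e^{ck^2/2}$ of the tuples $U$ provided by Lemma \ref{sep}. By (\ref{kernel}) with $p=q=1$, the corresponding unit vectors $\Phi(U)$ are $\eta$-orthogonal.

For each of them, (\ref{near}) gives $Y\in\Range(P)$ with $\|\Phi(U)-Y\|^2<1-\Theta/2$. Then $Y\neq0$, and projecting $\Phi(U)$ onto $\mb{C}Y$ shows that $|\langle Y,\Phi(U)\rangle|\geq\beta\|Y\|$ with $\beta=\sqrt{\Theta/2}$. Lemma \ref{rank} applies with $\theta=\sqrt{4\eta/\Theta}<1$ and yields
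$$e^{ck^2/2}\leq12\eta^{-2}\big(1-\theta^{1/(2d)}\big)^{-4fk^2}.$$
Letting $k\to\infty$, we find $\theta^{1/(2d)}\geq1-e^{-c/(8f)}\geq c/(16f)$. Therefore $\Theta\leq4(16f/c)^{4d}\eta\leq(Cf)^{4d}\eta$.
\end{proof}

\subsection{Sharpness of the estimates}

The first corollary says that the walk leaves $\mc{W}_d(\mc{Q})$ at the same exponential rate at which it leaves the identity.

\begin{cor}
For all $f,d\geq1$ and all amenable $\mc{Q}_1,\ldots,\mc{Q}_f\subset\LF$,
$$\lim_{\ell\to\infty}\Big(\sum_g\mu^{*2\ell}(g)\,\|\Pi_{\mc{Q},d}\lambda(g)\|_2^2\Big)^{1/(2\ell)}=\rho.$$
For the simple random walk on $\mb{F}_n$, $n<\infty$, the limit is $\sqrt{2n-1}/n$.
\end{cor}

\begin{proof}
Theorem \ref{walk} gives the upper bound. Since $1\in\mc{W}_d(\mc{Q})$, the sum is at least the return probability $\mu^{*2\ell}(e)$, whose $2\ell$-th root tends to $\rho$. This fact and the value of $\rho$ for the simple random walk are due to H. Kesten (\cite{Ke}).
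\end{proof}

\begin{cor}
Let $2\leq n<\infty$. There are $c_n,C_n>0$ with the following properties. If $\mc{Q}_1,\ldots,\mc{Q}_f\subset\LF$ are amenable and $\dist_{\|\cdot\|_2}(\lambda(g),\mc{W}_d(\mc{Q}))\leq\frac12$ for all words $g$ of length at most $\ell$, then
$$d\log(2f)\geq c_n\ell.$$
Conversely, for all $1\leq d\leq\ell$ there are abelian subalgebras $\mc{Q}_1,\ldots,\mc{Q}_f$, with $d\log(2f)\leq C_n\ell$, such that $\mc{W}_d(\mc{Q})$ contains all these $\lambda(g)$.
\end{cor}

\begin{proof}
Theorem \ref{walk} for the simple random walk, with $\rho_1=(1+\rho)/2$, gives $\frac34\leq(Cf)^{4d}\rho_1^{\,\ell}$, and the first assertion follows by taking logarithms. For the converse use the algebras $\{\lambda(g)\}''$, where $g$ has length at most $\lceil\ell/d\rceil$. There are at most $(2n+1)^{\lceil\ell/d\rceil}$ of them, and every word of length at most $\ell$ is a product of $d$ such $g$.
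\end{proof}

\end{document}
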